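\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\uu}{\mathbf u}
\newcommand{\BB}{\mathbf B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf The vanishing resistivity limit for two-dimensional and axisymmetric compressible magnetohydrodynamics with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
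\maketitle

\noindent{\bf Abstract.} We study the limit of vanishing resistivity for weak solutions of the viscous compressible isentropic MHD equations, with arbitrary finite-energy data and on arbitrary time intervals. For two-dimensional flows with a transverse field, and for axisymmetric flows with a toroidal field in a toroidal vessel, we prove that the density and the field converge strongly along subsequences, and that the limit solves the non-resistive equations. Every adiabatic exponent $\gamma>1$ is allowed, as are vacuum, fields that change sign, and prescribed values of the field on the wall. For two-dimensional flows whose field lies in the plane, the limit is justified under a hypothesis on the density alone. The proofs combine a smoothing below the resistive scale with a Gronwall argument for Young measures along particle paths.

\section{Introduction}

A conducting gas and the magnetic field that threads it act on each other. The field pushes the gas through the Lorentz force, and the gas carries and stretches the field. For viscous isentropic flows this coupling is described by the equations of compressible magnetohydrodynamics (MHD):
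\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\dv(\rho\uu)=0,\\
(\rho\uu)_t+\dv(\rho\uu\otimes\uu)+\nabla P=\mu\Delta\uu+(\mu+\lambda')\nabla\dv\uu+(\nabla\times\BB)\times\BB,\\
\BB_t-\nabla\times(\uu\times\BB)=-\nu\nabla\times(\nabla\times\BB),\qquad\dv\BB=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\uu$ and the field $\BB$, and $\nu\ge0$ is the resistivity. The pressure and the viscosities satisfy
\[
P=A\rho^\gamma,\quad A>0,\quad\gamma>1,\qquad\mu>0,\quad 3\lambda'+2\mu\ge0,\qquad\lambda\triangleq2\mu+\lambda'.
\]

In astrophysical and fusion plasmas $\nu$ is very small. It is commonly replaced by zero, so that the field is frozen into the fluid. This presupposes that solutions with small $\nu$ are close to solutions with $\nu=0$. For large data and long times there need not be a smooth solution to compare with. The energy is bounded, but this does not prevent $\BB$ from oscillating or concentrating as $\nu\to0$, and either effect could leave an additional stress in the limit.

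Jiang and Zhang \cite{JZ} settled the question for one-dimensional flows with a transverse field. They constructed global large solutions for $\nu=0$, proved convergence as $\nu\to0$ when the field is prescribed on the boundary, and estimated the thickness of the resulting boundary layers. Their proof rests on pointwise bounds for the density and the field. In higher dimensions such bounds are not available for large data, even when $\BB=0$.

In several dimensions, global smooth non-resistive solutions have been constructed near constant fields; see, for example, \cite{TW,WW,WZ}. A limit in which the vertical resistivity tends to zero is studied for smooth solutions in \cite{GWX}. For large data and fixed $\nu>0$, Hu and Wang \cite{HW} obtained weak solutions by the method of Lions and Feireisl \cite{Li,FNP,Fe}. For $\nu=0$, Li and Sun \cite{LS} constructed two-dimensional weak solutions with a transverse field comparable to the density; see also \cite{LKS}. Wen \cite{We} removed the comparability for non-negative fields and $\gamma\ge9/5$. These constructions follow the two-fluid theory of \cite{VWY,NP}. They add the \emph{same} artificial diffusion to the equations for the density and the field, so that the ratio of the two is compact. The physical problem has diffusion in one equation only. To our knowledge, its limit has not been identified for general large data and long times in any dimension greater than one.

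We do this here for the two natural multi-dimensional versions of the flows in \cite{JZ}. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $0<T<\infty$ and $Q=\Omega\times(0,T)$. Let $\rho$, $u=(v,u_3)=(v_1,v_2,u_3)$ and $b$ be functions of $(x,t)\in Q$. We consider:
\begin{itemize}
\item[(I)] two-dimensional flows, $\uu=u$ and $\BB=be_3$, for which we put $w=1$;
\item[(II)] axisymmetric flows with swirl, $x=(r,z)$, $\uu=v_1e_r+v_2e_z+u_3e_\theta$ and $\BB=be_\theta$, for which we assume $\overline\Omega\subset\{r>0\}$ and put $w=r$.
\end{itemize}
We call both cases \emph{transverse}. Set $a=\nabla w/w$ and $\dv_wf=w^{-1}\dv(wf)$, and let $\Pi=P+b^2/2$ be the total pressure. Then \eqref{mhd} becomes
\begin{equation}\label{tr}
\begin{cases}
\rho_t+\dv_w(\rho v)=0,\\
(\rho v)_t+\dv_w(\rho v\otimes v)+\nabla\Pi=\mu\big(\dv_w\nabla v-(a\cdot v)a\big)+(\mu+\lambda')\nabla\dv_wv+(\rho u_3^2-b^2)a,\\
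(\rho u_3)_t+\dv_w(\rho u_3v)+\rho u_3\,a\cdot v=\mu\big(\dv_w\nabla u_3-|a|^2u_3\big),\\
b_t+\dv(bv)=\nu\dv J,\qquad J\triangleq\nabla b+ab.
\end{cases}
\end{equation}
As in \cite{JZ}, the field is prescribed on the wall only when $\nu>0$:
\begin{equation}\label{ibc}
(\rho,\rho u,b)|_{t=0}=(\rho_0,\rho_0u_0,b_0),\qquad u|_{\partial\Omega}=0,\qquad b|_{\partial\Omega}=b_*\ \text{ if }\nu>0.
\end{equation}
We assume only that
\begin{equation}\label{data}
0\le\rho_0\in L^\gamma(\Omega),\qquad\rho_0|u_0|^2\in L^1(\Omega),\qquad b_0\in L^2(\Omega),\qquad b_*\in W^{1,\infty}(Q).
\end{equation}
The energy, the viscous dissipation and the weak form of the Poynting flux through the wall are
\begin{align*}
E&=\int_\Omega w\Big(\frac12\rho|u|^2+\frac P{\gamma-1}+\frac12b^2\Big)dx,\\
\mathcal V&=\int_\Omega w\Big(\mu\big(|\nabla u|^2+(a\cdot v)^2+|a|^2u_3^2\big)+(\mu+\lambda')(\dv_wv)^2\Big)dx,\\
W(\tau)&=\Big[\int_\Omega wbb_*\,dx\Big]_0^\tau-\int_0^\tau\!\!\int_\Omega\Big(wb\,\partial_tb_*+(bv-\nu J)\cdot\nabla(wb_*)\Big)dxdt.
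\end{align*}
For $\nu=0$ we set $W=0$.

\begin{defn}\label{def}
A triple $(\rho,u,b)$ is a finite-energy weak solution of \eqref{tr}, \eqref{ibc} if the following hold.

(a) The functions $\rho\ge0$, $\rho u$ and $b$ are weakly continuous on $[0,T]$ with values in $L^\gamma$, $L^{2\gamma/(\gamma+1)}$ and $L^2$, respectively, and take the initial values. Moreover, $u\in L^2(0,T;H_0^1)$, and the equations hold in $\mathcal D'(Q)$.

(b) Extended by zero, $\vr\triangleq w\rho$ and $v$ satisfy
\begin{equation}\label{ren}
\varphi(\vr)_t+\dv(\varphi(\vr)v)=\big(\varphi(\vr)-\vr\varphi'(\vr)\big)\dv v\quad\text{in }\R^2\times[0,T),
\end{equation}
with initial value $\varphi(w\rho_0)$, whenever $\varphi\in C^1([0,\infty))$ and $\varphi'$ has compact support.

(c) If $\nu>0$, then $b-b_*\in L^2(0,T;H^1_0)$. For a.e.\ $\tau$, with $E_0$ the energy of the data,
\begin{equation}\label{ei}
E(\tau)+\int_0^\tau\Big(\mathcal V+\nu\int_\Omega w|J|^2dx\Big)dt\le E_0+W(\tau).
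\end{equation}
\end{defn}

This is the usual Lions--Feireisl class. For fixed $\nu>0$ the field is compact in $L^2(Q)$ and bounded in $L^4(Q)$, and solutions are produced by the scheme of \cite{Fe,HW}. We neither repeat nor use that construction. Our main result applies to all weak solutions, however they are obtained. Put $\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$.

\begin{thm}\label{thm1}
Let $\gamma>1$ and assume \eqref{data}. For $\nu\in(0,1]$, let $(\rho^\nu,u^\nu,b^\nu)$ be any finite-energy weak solution of \eqref{tr}, \eqref{ibc}, in case (I) or (II).

(i) There is $\alpha=\alpha(\gamma)>0$ such that, for $0<\delta<1$ and with constants independent of $\nu$,
\begin{equation}\label{unif}
\int_0^T\!\!\int_{\Omega_\delta}(\Pi^\nu)^{1+\alpha}dxdt\le C(\delta),\qquad
\int_0^T\!\!\int_{\Omega\setminus\Omega_\delta}\Pi^\nu\,dxdt\le C\delta^\alpha.
\end{equation}

(ii) Every sequence $\nu\to0$ has a subsequence along which
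\begin{gather*}
\rho^\nu\to\rho\ \text{ in }L^\gamma(Q),\qquad b^\nu\to b\ \text{ in }L^2(Q),\qquad u^\nu\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0),\\
\sqrt\nu\,\nabla b^\nu\to0\ \text{ in }L^r(Q)\quad\text{for }1\le r<2.
\end{gather*}
The limit is a finite-energy weak solution of \eqref{tr}, \eqref{ibc} with $\nu=0$. Its positive and negative fluxes $\int_\Omega b_\pm\,dx$ are both constant in time.
\end{thm}

Thus neither the magnetic boundary layer nor any interior current sheet leaves a stress behind. The limit problem does not involve $b_*$, and no flux is annihilated in finite time. We have to pass to subsequences because uniqueness of weak solutions is unknown.

Our second result concerns two-dimensional flows with $\uu=(v,0)$ and $\BB=(B,0)$, which we call \emph{in-plane}. The field lines are now bent and stretched, and the Lorentz force is not a gradient:
\begin{equation}\label{pl}
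\begin{cases}
\rho_t+\dv(\rho v)=0,\\
(\rho v)_t+\dv\big(\rho v\otimes v+PI+\Phi\big)=\mu\Delta v+(\mu+\lambda')\nabla\dv v,\qquad\Phi\triangleq\frac12|B|^2I-B\otimes B,\\
B_t+\dv(B\otimes v-v\otimes B)=\nu\Delta B,\qquad\dv B=0.
\end{cases}
\end{equation}
The divergence of a matrix is taken row by row. By a weak solution we mean one that satisfies (a) and (b) of Definition \ref{def}, with $w=1$, $u=v$, and $B$ in place of $b$. We do not fix a boundary condition for $B$. We require instead the bound
\begin{equation}\label{enpl}
\operatorname*{ess\,sup}_{0<t<T}\int_\Omega\big(\rho|v|^2+\rho^\gamma+|B|^2\big)dx+\iint_Q\big(|\nabla v|^2+\nu|\curl B|^2\big)dxdt\le C,
\end{equation}
which the energy inequality provides, for instance, for a perfectly conducting wall.

\begin{thm}\label{thm2}
Let $\gamma>1$. For $\nu\in(0,1]$, let $(\rho^\nu,v^\nu,B^\nu)$ be weak solutions of \eqref{pl} with the same initial data, satisfying \eqref{enpl} uniformly in $\nu$. Suppose that
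\begin{equation}\label{hyp}
\sup_\nu\|\rho^\nu\|_{L^{2\gamma}(Q)}<\infty.
\end{equation}
Then every sequence $\nu\to0$ has a subsequence with a weak limit $(\rho,v,B)$ such that
\[
\rho^\nu\to\rho\ \text{ in }L^\gamma(Q),\qquad(B^\nu-B)\one_{\{\rho>0\}}\to0\ \text{ in }L^2(\Omega_\delta\times(0,T))\quad\text{for all }\delta>0.
\]
If $\rho>0$ a.e., and in particular if $\log\rho^\nu$ is bounded in $L^1(Q)$, then $(\rho,v,B)$ is a weak solution of \eqref{pl} with $\nu=0$.
\end{thm}

Unlike Theorem \ref{thm1}, this result is conditional, and we do not know whether \eqref{hyp} always holds. However, it assumes nothing about the field or the velocity beyond the energy bound. In one dimension, \cite{JZ} proves $C^{-1}\le\rho^\nu\le C$. Theorem \ref{thm2} shows that in the plane this estimate alone would justify the limit, whatever the geometry of the field lines. General three-dimensional fields, and axisymmetric domains that meet the axis, are not covered here.

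The proofs have to deal with the different smoothness of the two quantities in the pressure. The density may oscillate on scales much finer than $\sqrt\nu$, and the field cannot follow it. Nonlinear functions of $\rho$ and of $b$ can be renormalized separately, but functions of both cannot. In particular, $\Pi$ cannot be reduced to a monotone function of one variable.

We first write the effective viscous flux $\lambda\dv v-\Pi$ as the material derivative of a potential, up to harmless terms. This potential lies only in $W^{1,p}$ with $p<2$, so it cannot be paired with the diffusion of $b$ or with the Ohmic dissipation. We therefore truncate the potential, and mollify functions of $b$ at a scale $\ve$ with
\[
\nu^{\gamma/2}\ll\ve\ll\nu^{1/2}.
\]
Such a scale exists exactly when $\gamma>1$. This yields the effective flux identity, and a quantitative variant yields the higher integrability in \eqref{unif}.

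Next, we use the flux identity pointwise to bound higher moments of the Young measure. These moments need not be integrable on $Q$, but they are integrable along almost every particle path that carries magnetic flux. On each such path we choose a convex function, depending on the path, for which large oscillations contribute with a favorable sign. Bounded oscillations are then removed by Gronwall's inequality. For Theorem \ref{thm2} we use in addition that $\Phi$ is trace-free in two dimensions, so that the momentum equation is an elliptic system for $\Phi$.

Several ideas come from earlier work. The flux identity and the last step for the density (Lemma \ref{lemrho}) are due to Lions \cite{Li} and Feireisl \cite{Fe}. The evolution of the Young measure of the density was studied by Serre \cite{Se}, and truncation against $L^1$ sources is the device of Boccardo and Murat \cite{BM}. Our use of paths is a Lagrangian counterpart of the weights that Bresch and Jabin \cite{BJ} introduced for non-monotone pressures. The propagation of an energy defect in Section 5 follows the strategy of Lions and Masmoudi \cite{LM} and Masmoudi \cite{Ma} for polymeric fluids.

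Sections 2 and 3 contain the tools common to both theorems. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

\section{Weak limits and particle paths}

In this section and the next, $\bb$ stands for $b$ in the transverse case and for $B$ in the in-plane case. We drop the index $\nu$. Constants $C$ are independent of $\nu$, but may depend on the compact subset of $\Omega$ under consideration. We write $L^qL^r$ for $L^q(0,T;L^r)$, and $f^\ve=\omega_\ve*f$ for a standard mollification in $x$.

We start from the energy bounds.

\begin{lem}\label{lemen}
Under the assumptions of either theorem,
\begin{equation}\label{en}
\|\rho\|_{L^\infty L^\gamma}+\|\sqrt\rho\,u\|_{L^\infty L^2}+\|\bb\|_{L^\infty L^2}+\|u\|_{L^2H^1}+\sqrt\nu\|\nabla\bb\|_{L^2L^2}\le C.
\end{equation}
In the in-plane case the last norm is taken over a compact subset of $\Omega$.
\end{lem}

\begin{proof}
In the transverse case,
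\[
|W(\tau)|\le C+C\|b(\tau)\|_{L^2}+C\int_0^\tau\big(\|b\|_{L^2}(1+\|\nabla v\|_{L^2})+\nu\|J\|_{L^2}\big)dt.
\]
So \eqref{en} follows from \eqref{ei} by the inequalities of Young and Gronwall. In the in-plane case it follows from \eqref{enpl} and $\dv B=0$.
\end{proof}

Put $p=2\gamma/(\gamma+1)\in(1,2)$, so that $p'=2\gamma/(\gamma-1)$. By \eqref{en} and the Gagliardo--Nirenberg inequality, for $1\le q<p$ and $2\le r<\infty$,
\begin{equation}\label{basic}
\|\vr u\|_{L^\infty L^p}+\|u\|_{L^2L^r}+\|\vr|u|^2\|_{L^2L^q}\le C,\qquad\|u-u(\cdot-y)\|_{L^2L^r}\le C|y|^{2/r}.
\end{equation}
Let $S(v)=\mu\nabla v+(\mu+\lambda')(\dv v)I$. The equation for $v$ takes the form
\begin{equation}\label{mom}
(\vr v)_t+\dv(\vr v\otimes v+\Sigma)=f,\qquad\|f\|_{L^2L^1}\le C.
\end{equation}
In the in-plane case $\Sigma=PI+\Phi-S(v)$ and $f=0$. In the transverse case $\Sigma=w(\Pi I-S(v))$ and
\[
f=w\big[(\Pi+\rho u_3^2-b^2-\mu\,a\cdot v)a+(\mu+\lambda')(\nabla(a\cdot v)-a\dv v)\big].
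\]

For fixed $\nu>0$ we have $\bb\in L^2H^1_{\rm loc}$ and $\bb_t-\nu\Delta\bb\in L^1L^1_{\rm loc}$. Mollification in $x$ therefore justifies the chain rule. If $\varphi\in C^2$ has bounded first and second derivatives, then in $\Omega\times[0,T)$
\begin{equation}\label{renb}
\begin{gathered}
\varphi(\bb)_t+\dv(\varphi(\bb)v)=\nu\Delta\varphi(\bb)+h_\varphi,\\
h_\varphi\triangleq(\varphi-\bb\cdot\varphi')\dv v+\varphi'\cdot N-\nu\varphi''(\nabla\bb,\nabla\bb),
\end{gathered}
\end{equation}
with initial value $\varphi(\bb_0)$. Here $N=\nu\dv(ab)$ in the transverse case and $N=(B\cdot\nabla)v$ in the in-plane case.

To pass to the limit in products we use a form of \cite[Lemma 5.1]{Li}.

\begin{lem}\label{lemprod}
Let $1<r\le\infty$ and $q>1$. Suppose that, locally in space, $z_n$ is bounded in $L^\infty L^r$, $\partial_tz_n$ is bounded in $L^1W^{-2,1}$, $y_n$ is bounded in $L^qL^{r'}$, and $\sup_n\|y_n-y_n(\cdot-y)\|_{L^1L^{r'}}\to0$ as $y\to0$. If $z_n\rightharpoonup\bar z$ and $y_n\rightharpoonup\bar y$, then $z_ny_n\to\bar z\bar y$ in $\mathcal D'$.
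\end{lem}

\begin{proof}
Let $\psi$ be a test function. Replacing $y_n$ by $y_n^\ve$ changes $\iint\psi z_ny_n$ by an amount that tends to zero with $\ve$, uniformly in $n$. For fixed $\ve$, the sequence $(\psi z_n)^\ve$ is bounded in $L^\infty\cap W^{1,1}$ and smooth in $x$. Hence it converges strongly in $L^{q'}L^r$.
\end{proof}

Now fix $\nu_n\to0$ and denote the solutions by $(\rho_n,u_n,\bb_n)$. Subsequences are not relabeled. We may assume that $\vr_n$, $u_n$, $\bb_n$ converge weakly to $\bar\vr$, $\bar u$, $\bar\bb$. By Lemma \ref{lemprod}, the products $\vr_nu_n$, $\vr_nu_n\otimes u_n$ and $\bb_n\otimes v_n$ converge weakly to the corresponding products of the limits. By the equations, the weak convergence of $\vr_n$, $\vr_nu_n$ and $\bb_n$ is uniform in $t$. Hence the limit takes the initial values and satisfies
\begin{equation}\label{lim}
\bar\vr_t+\dv(\bar\vr\bar v)=0,\qquad\bar b_t+\dv(\bar b\bar v)=0\quad\text{or}\quad\bar B_t+\dv(\bar B\otimes\bar v)=(\bar B\cdot\nabla)\bar v.
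\end{equation}

We may also assume that $(\vr_n,\bb_n,\nabla v_n)$ generates a Young measure \cite{Ba}. We write $\av{\cdot}$ for the average with respect to this measure at a point $(x,t)$. Inside the brackets, $\vr$, $\bb$, $\nabla v$ and $d\triangleq\dv v$ denote the variables of integration. We put
\[
\bar d=\av d=\dv\bar v,\qquad\Cov(f,g)=\av{f\cdot g}-\av f\cdot\av g.
\]
For continuous $f$, the function $\av f$ is the weak $L^1$ limit of $f(\vr_n,\bb_n,\nabla v_n)$ whenever that sequence is equi-integrable. We have $\av{\vr^\gamma+|\bb|^2+|\nabla v|^2}\in L^1(Q)$. A component of the sequence converges in measure on the set where its law is a Dirac mass.

Letting $n\to\infty$ in \eqref{ren} gives
\begin{equation}\label{avrho}
\av{\varphi(\vr)}_t+\dv(\av{\varphi(\vr)}\bar v)=\av{(\varphi-\vr\varphi')d}\quad\text{in }\R^2\times[0,T).
\end{equation}
If $G$ is convex with bounded first and second derivatives, then \eqref{renb} gives, in $\Omega\times[0,T)$,
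\begin{align}
\av{G(b)}_t+\dv(\av{G(b)}\bar v)&\le\av{(G-bG')d},\label{avb}\\
\av{G(B)}_t+\dv(\av{G(B)}\bar v)&\le\av{(G-B\cdot G')d+G'\cdot(B\cdot\nabla)v},\label{avB}
\end{align}
provided the sequences on the right are equi-integrable, locally in space. The initial values are $\varphi(\vr_0)$ and $G(\bb_0)$, where $\vr_0=w\rho_0$.

We shall use two standard facts. First, $\bar v/\dist(\cdot,\partial\Omega)\in L^2(Q)$ by Hardy's inequality. Thus, in a relation $f_t+\dv(f\bar v)\le h$ with $f\in L^2(Q)$ and $h\in L^1(Q)$, the test functions need not vanish on $\partial\Omega$. Second, the commutator lemma of DiPerna and Lions \cite{DL} states that
\begin{equation}\label{comm}
r_\ve\triangleq\bar v\cdot\nabla f^\ve-\dv(f\bar v)^\ve\to-f\bar d
\end{equation}
in $L^1L^1_{\rm loc}$ if $f\in L^2(Q)$, and in $L^2L^2_{\rm loc}$ if $f$ is bounded. Consequently, $L^2(Q)$ solutions of $f_t+\dv(f\bar v)=h$ can be extended by zero and renormalized.

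Fix a smooth concave function $T_1$ with $T_1(s)=s$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. Put $T_k(s)=kT_1(s/k)$. Then $T_k(s)\uparrow s$ and $0\le sT_k'\le T_k$.

The next lemma turns the relations above into integral inequalities in time.

\begin{lem}\label{lempath}
Let $0\le m\in L^2(Q)$ be a weakly continuous solution of $m_t+\dv(m\bar v)=0$ with $m|\bar v|^2\in L^1(Q)$ and $m(\cdot,0)\in L^1(\Omega)$. There is a finite measure $\eta$ on paths $X\in H^1(0,T;\R^2)$ solving $X'=\bar v(X,t)$, such that $X(t)$ has distribution $m(x,t)dx$ for every $t$. Moreover:

(i) If $f\in L^1L^1_{\rm loc}$, then $f(X(\cdot),\cdot)\in L^1(0,T)$ for $\eta$-a.e.\ $X$.

(ii) Let $f\in L^2(Q)$ and $h\in L^1(Q)$ satisfy $f_t+\dv(f\bar v)\le h$ in $\Omega\times[0,T)$, with initial value $f_0\in L^1(\Omega)$. Then, for $\eta$-a.e.\ $X$ and a.e.\ $\tau$,
\[
f(X(\tau),\tau)\le f_0(X(0))+\int_0^\tau(h-f\bar d)(X(t),t)\,dt.
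\]
If the differential inequality is an equality, so is this one.
\end{lem}

\begin{proof}
After extension of $m$ by zero, the existence of $\eta$ is the superposition principle \cite[Theorem 8.2.1]{AGS}. Both $m|\bar v|/\dist(\cdot,\partial\Omega)$ and $m\bar d$ are integrable on $Q$. Hence, along a.e.\ path, $\log\dist(X,\partial\Omega)$ has finite variation and $\bar d$ is integrable. In particular, a.e.\ path stays in a compact subset of $\Omega$.

Fix such a path and a small $\ve$. Test the inequality in (ii) with $\theta(t)\omega_\ve(X(t)-x)$, where $\theta\ge0$. This gives, for a.e.\ $\tau$,
\begin{equation}\label{pathe}
f^\ve(X(\tau),\tau)\le f_0^\ve(X(0))+\int_0^\tau(h^\ve+r_\ve)(X(t),t)\,dt.
\end{equation}
We have $f_0^\ve(X(0))\to f_0(X(0))$ for a.e.\ $X$. Suppose first that $f$ is bounded and $h\in L^2(Q)$. Then $f^\ve$, $h^\ve$ and $r_\ve$ converge in $L^1(m\,dxdt)$, locally in space. A subsequence therefore converges in $L^1(0,T)$ along a.e.\ path, and (ii) follows in this case.

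Apply this to $f=\log(1+T_k(m))$, for which $|h-f\bar d|\le|\bar d|$, and let $k\to\infty$. We find that $m$ is essentially bounded along a.e.\ path. For any $g\ge0$,
\[
\int\!\!\int_0^T\frac g{1+m}(X(t),t)\,dt\,d\eta\le\iint_Qg\,dxdt.
\]
This proves (i). It also shows that convergence in $L^1L^1_{\rm loc}$ implies, for a subsequence, convergence in $L^1(0,T)$ along a.e.\ path. We can thus pass to the limit in \eqref{pathe} in general.
\end{proof}

\section{Uniform estimates and the effective viscous flux}

Regard $\Omega$ as a subset of a large flat torus $\TT^2$, and fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. Let $\KK$ be a Fourier multiplier that acts on vector fields, annihilates constants, and has a smooth symbol homogeneous of degree $-1$. If $\KK$ is matrix-valued, we argue entry by entry. Put
\[
\RR=\KK\dv,\qquad\xi=\KK(\chi\vr v),\qquad\dot\xi=\xi_t+v\cdot\nabla\xi.
\]
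By \eqref{basic}, $\xi$ is bounded in $L^\infty W^{1,p}\subset L^\infty L^2$. Fix $q\in(1,p)$. Then $v\cdot\nabla\xi$ is bounded in $L^2L^q$.

We call a family of functions \emph{regular} if it is bounded in $L^q(\TT^2\times(0,T))$ and equicontinuous in $L^1$ under translations in $x$.

\begin{lem}\label{lempot}
The family $\RR(\chi\Sigma)+\dot\xi$ is regular.
\end{lem}

\begin{proof}
By \eqref{mom},
\[
\RR(\chi\Sigma)+\dot\xi=\KK\big(\chi f+(\vr v\otimes v+\Sigma)\nabla\chi\big)+\sum_j[v_j,\partial_j\KK](\chi\vr v).
\]
The first term is regular, because the argument of $\KK$ is bounded in $L^2L^1$ and the kernel of $\KK$ belongs to $L^q$. The commutator is bounded in $L^2L^q$ by \eqref{basic}. In it, split $v_j=v_j^\ve+(v_j-v_j^\ve)$. The second part contributes $O(\ve^{2/r})$ in $L^2L^q$, where $1/r=1/q-1/p$. For fixed $\ve$ the first part is bounded in $L^2W^{1,p}$, since the commutator of a smooth function with an operator of order zero has order $-1$.
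\end{proof}

We use three operators:
\[
\KK_1g=\Delta^{-1}\dv g,\qquad\KK_2g=\Delta^{-1}\big(\nabla g+\nabla g^{\top}-(\dv g)I\big),\qquad\KK_3g=\nabla\mathcal L^{-1}g,
\]
where $\mathcal Lg=\dv S(g)$. Up to subtraction of the mean, $\RR_1(gI)=g$, and $\RR_2$ is the identity on symmetric trace-free matrix fields. Also $\RR_1S(g)=\lambda\dv g$ and $\RR_3S(g)=\nabla g$. Since $\chi wS(v)-S(\chi wv)$ is bounded in $L^2H^1$, the following identities hold modulo regular families:
\begin{align}
\RR_1(\chi\Sigma)&\equiv\chi w(\Pi-\lambda\dv v)&&\text{(transverse case)},\label{R1}\\
\RR_2(\chi\Sigma)&\equiv\chi\Phi-Y,\qquad Y\triangleq\RR_2\big(\chi(S(v)-PI)\big)&&\text{(in-plane case)},\label{R2}\\
\RR_3(\chi\Sigma)&\equiv\RR_3(\chi\sigma)-\chi\nabla v,\qquad\sigma\triangleq PI+\Phi&&\text{(in-plane case)}.\label{R3}
\end{align}
Under \eqref{hyp}, $Y$ is bounded in $L^2L^2$. The operator $\RR_3$ is symmetric and non-negative on $L^2$. Indeed, $\int\RR_3F:\tilde F=\int\nabla g:S(\tilde g)$, where $g=\mathcal L^{-1}\dv F$ and $\tilde g=\mathcal L^{-1}\dv\tilde F$.

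The next two lemmas allow us to pair $\dot\xi$ with functions of $\vr$ and of $\bb$.

\begin{lem}\label{lemdual}
Let $\psi\in C_c^\infty(Q)$. Suppose that $z_t+\dv(zv)=h+\dv\ell$ near the support of $\psi$, with $z\in L^\infty$, $h\in L^1$ and $\ell\in L^2L^{p'}$. If $\zeta\in L^\infty W^{1,p}$, $\zeta_t\in L^1$ and $M>0$, then
\[
\Big|\iint\psi z\dot\zeta\,\one_{\{|\zeta|<M\}}\Big|\le M\iint\big(|z\dot\psi|+|\psi h|+|\ell||\nabla\psi|\big)+\|\psi\ell\|_{L^2L^{p'}}\|\nabla\zeta\|_{L^2L^p}.
\]
\end{lem}

\begin{proof}
Use the test function $\psi\max\{-M,\min\{\zeta,M\}\}$. It is bounded, its time derivative is in $L^1$, and its gradient is in $L^2L^p$. Since $zv,\ell\in L^2L^{p'}$, it is admissible by mollification.
\end{proof}

\begin{lem}\label{lemmol}
Let $\varphi\in C^2$ be such that $\varphi$, $(1+|\cdot|)\varphi'$ and $\varphi''$ are bounded. Let $\Omega'\Subset\Omega$, let $\delta>0$ be small depending on $\Omega'$, and put $z=\varphi(\bb)^\ve$ with $\ve=\delta\sqrt\nu$. Then, on $\Omega'\times(0,T)$, we have $z_t+\dv(zv)=h_\varphi^\ve+\dv\ell$ and
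\begin{gather}
\|\ell\|_{L^2L^{p'}}\le C\nu^{1/p'}\big(\delta^{-1/\gamma}\|\varphi'\|_\infty+\delta^{2/p'}\|\varphi\|_\infty\big),\label{ell}\\
\iint(1+|\bb|^2)|z-\varphi(\bb)|\le C\delta\big(\|\varphi\|_\infty+\|(1+|\cdot|)\varphi'\|_\infty\big).\label{err}
\end{gather}
\end{lem}

\begin{proof}
Mollifying \eqref{renb} gives the equation, with
\[
\ell=\nu(\nabla\varphi(\bb))^\ve+\big(\varphi(\bb)^\ve v-(\varphi(\bb)v)^\ve\big).
\]
Mollification maps $L^2$ to $L^{p'}$ with norm $C\ve^{-1/\gamma}$. So the first term is at most $C\sqrt\nu\,\ve^{-1/\gamma}\|\varphi'\|_\infty$ in $L^2L^{p'}$. By \eqref{basic}, the second is at most $C\ve^{2/p'}\|\varphi\|_\infty$. Since $\frac12-\frac1{2\gamma}=\frac1{p'}$, this is \eqref{ell}.

Distinguishing whether or not $|\bb'-\bb|\le(1+|\bb|)/2$, we find
\[
(1+|\bb|)|\varphi(\bb')-\varphi(\bb)|\le4\big(\|\varphi\|_\infty+\|(1+|\cdot|)\varphi'\|_\infty\big)|\bb'-\bb|.
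\]
Take $\bb'=\bb(\cdot-y)$ with $|y|\le\ve$. Then $\|\bb'-\bb\|_{L^2L^2}\le C\delta$ by \eqref{en}, and \eqref{err} follows.
\end{proof}

We can now exclude concentration in the interior.

\begin{lem}\label{lemint}
Under the assumptions of either theorem, there is $\alpha=\alpha(\gamma)>0$ such that $\rho^\gamma+|\bb|^2$ is bounded in $L^{1+\alpha}(\Omega'\times(0,T))$ for every $\Omega'\Subset\Omega$.
\end{lem}

\begin{proof}
Take $\chi=1$ on $\Omega'$. In the transverse case let $\KK=\KK_1$ and $Z=\chi w\Pi$. In the in-plane case let $\KK$ be the $(i,j)$ entry of $\KK_2$, and let $Z=\chi\Phi_{ij}$. By Lemma \ref{lempot}, \eqref{R1} and \eqref{R2},
\begin{equation}\label{Z}
Z=-\dot\xi+y,\qquad\|y\|_{L^qL^q}\le C.
\end{equation}
In particular, $\xi_t\in L^1$. We first show that
\begin{equation}\label{large}
\iint|Z|\,\one_{\{|\xi|\ge M\}}\le CM^{-1/q'}\qquad\text{for }M\ge1.
\end{equation}
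In the transverse case $Z\ge0$, and $\xi_t\one_{\{|\xi|\ge M\}}$ is the time derivative of $(|\xi|-M)_+\operatorname{sgn}\xi$. The left side of \eqref{large} is therefore at most
\[
2\sup_t\int(|\xi|-M)_+dx+\iint|y-v\cdot\nabla\xi|\,\one_{\{|\xi|\ge M\}}\le CM^{-1}+CM^{-2/q'},
\]
because $\xi$ is bounded in $L^\infty L^2$. In the in-plane case, \eqref{hyp} bounds $\rho v$ in $L^1L^r$ for $2<r<2\gamma$, and hence $\xi$ in $L^1L^\infty$. The times at which $\|\xi\|_{L^\infty}\ge M$ thus have measure at most $C/M$. Since $Z$ is bounded in $L^\infty L^1$, \eqref{large} follows again.

Let $0\le\beta\le1$ be smooth, with $\beta=0$ on $[0,\frac12]$ and $\beta=1$ on $[1,\infty)$. Let $K$ be large. We take either $z=\beta(\vr/K)$, or the function $z$ of Lemma \ref{lemmol} with $\delta=K^{-1/2}$ and
\[
\varphi(b)=\beta(|b|/K),\qquad\text{respectively}\qquad\varphi(B)=\beta(|B|/K)\,\Phi_{ij}/|B|^2.
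\]
These functions $\varphi$ vanish for $|\bb|\le K/2$ and satisfy $|\varphi|+|\bb||\varphi'|+|\bb|^2|\varphi''|\le C$. By \eqref{ren}, \eqref{en}, \eqref{renb} and \eqref{ell}, each choice of $z$ satisfies the equation of Lemma \ref{lemdual} near the support of $\chi$, with
\[
|z|\le1,\qquad\|z\|_{L^\infty L^1}\le CK^{-1},\qquad\|h\|_{L^1L^1}\le CK^{-1/2},\qquad\|\ell\|_{L^2L^{p'}}\le CK^{-1/p'}.
\]
Apply Lemma \ref{lemdual} with $\zeta=\xi$ and $\psi=\theta(t)\chi$, where $\theta\uparrow1$ and $\int|\theta'|\le2$. Together with \eqref{Z} and \eqref{large}, this gives
\[
\Big|\iint\chi zZ\Big|\le C\big(MK^{-1/p'}+K^{-1/q'}+M^{-1/q'}\big)\le CK^{-\alpha_1},
\]
where we have chosen $M=K^{1/(2p')}$ and $\alpha_1=1/(2p'q')$.

In the transverse case $z\ge0$, $\Pi\ge P$ and $\Pi\ge b^2/2$. Using \eqref{err} for the magnetic term, we obtain
\[
\iint\chi^2\big(\rho^\gamma\one_{\{\vr>K\}}+b^2\one_{\{|b|>K\}}\big)\le CK^{-\alpha_1}.
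\]
In the in-plane case we use \eqref{err}, sum over $i,j$, and note that $|\Phi|^2=|B|^4/2$. This gives the same bound for $\iint\chi^2|B|^2\one_{\{|B|>K\}}$, while the density is controlled by \eqref{hyp}. Summation over dyadic $K$ completes the proof.
\end{proof}

The last lemma of this section is the effective flux identity for the limit $\nu_n\to0$.

\begin{lem}\label{lemflux}
Suppose that $F_n$ is bounded and equi-integrable in $L^1(\TT^2\times(0,T))$, and that $F_n-\RR(\chi\Sigma_n)$ is regular. Let $\varphi$ be smooth with compact support, and let $z_n=\varphi(\vr_n)$ or $z_n=\varphi(\bb_n)$. Then
\[
(z_n-\av\varphi)F_n\to0\quad\text{in }\mathcal D'(Q).
\]
\end{lem}

\begin{proof}
It suffices to argue along subsequences. By Lemma \ref{lemprod}, the conclusion holds with any regular family in place of $F_n$. By Lemma \ref{lempot}, it remains to prove it for $\dot\xi_n$.

The derivatives of $\xi_n$ in $x$ and $t$ are equi-integrable. We may thus assume that $\xi_n\to\xi$ in $L^1$, where $\xi\in L^\infty W^{1,p}$ and $\xi_t\in L^1$. Put $\zeta_n=\xi_n-\xi$ and $\dot\zeta_n=(\partial_t+v_n\cdot\nabla)\zeta_n$. Then $\dot\zeta_n$ is equi-integrable and $\zeta_n\to0$ in measure. Hence
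\begin{equation}\label{tail}
\dot\zeta_n\one_{\{|\zeta_n|\ge M\}}\to0\ \text{ in }L^1\qquad\text{for every }M>0.
\end{equation}

If $z_n=\varphi(\vr_n)$, put $\tilde z_n=z_n$. If $z_n=\varphi(\bb_n)$, let $\tilde z_n$ be given by Lemma \ref{lemmol} with $\delta=\nu_n^{1/p'}$. In both cases $\tilde z_n-z_n$ is bounded and tends to zero in measure, locally in space. Moreover, $\tilde z_n$ satisfies the equation of Lemma \ref{lemdual}, with $h_n$ bounded in $L^1$ and $\ell_n\to0$ in $L^2L^{p'}$. The last assertion follows from \eqref{ell} because $\gamma>1$. Lemma \ref{lemdual} and \eqref{tail} give
\[
\limsup_{n\to\infty}\Big|\iint\psi z_n\dot\zeta_n\Big|\le C(\psi,\varphi)M.
\]
Letting $M\to0$, we get $z_n\dot\zeta_n\rightharpoonup0$.

By Lemma \ref{lemprod}, $z_nv_n\rightharpoonup\av\varphi\bar v$ in $L^2L^{p'}$. Therefore
\[
z_n\dot\xi_n=z_n\dot\zeta_n+z_n(\xi_t+v_n\cdot\nabla\xi)\rightharpoonup\av\varphi(\xi_t+\bar v\cdot\nabla\xi).
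\]
The same argument with $z_n=1$ shows that $\dot\xi_n\rightharpoonup\xi_t+\bar v\cdot\nabla\xi$ in $L^1(Q)$. The lemma follows.
\end{proof}

\section{The vanishing resistivity limit for transverse fields}

Throughout this section we consider \eqref{tr}. We regard $P=A(\vr/w)^\gamma$ and $\Pi$ as functions of $(x,\vr,b)$. By \eqref{R1} and Lemmas \ref{lemint} and \ref{lemflux},
\begin{equation}\label{flux}
\Cov(\varphi(\vr),\Pi-\lambda d)=\Cov(\varphi(b),\Pi-\lambda d)=0
\end{equation}
a.e.\ in $Q$, for each $\varphi\in C_c^\infty(\R)$. Using a countable dense set of such functions, we see that at a.e.\ point \eqref{flux} holds for all bounded continuous $\varphi$ at once.

For $L>0$ put
\[
G_L(s)=\sqrt{L^2+s^2},\qquad g_L(s)=sG_L'(s)-G_L(s)=-\frac{L^2}{\sqrt{L^2+s^2}}.
\]
We first show that fields of opposite sign do not mix.

\begin{lem}\label{lemsign}
The function $m\triangleq|\bar b|$ satisfies the assumptions of Lemma \ref{lempath}, and $\av{|b|}=m$ a.e.
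\end{lem}

\begin{proof}
By \eqref{lim}, $\bar b\in L^\infty L^2$ is a renormalized solution of the continuity equation in $\R^2$, and it belongs to $C([0,T];L^1)$ by \cite{DL}. So $\bar b_\pm$ and $m$ solve the same equation, and their integrals are constant in time. Also $m|\bar v|^2\in L^1(Q)$, since $\bar v\in L^2L^4$.

Because $|g_L|\le L$, inequality \eqref{avb} holds for $G=G_L$. Integrate it over $\Omega\times(0,\tau)$ and let $L\to0$. For a.e.\ $\tau$ this gives
\[
\int_\Omega\av{|b|}(\tau)\,dx\le\int_\Omega|b_0|\,dx=\int_\Omega m(\tau)\,dx.
\]
Since $m\le\av{|b|}$, equality holds a.e.
\end{proof}

Let $\eta$ be the measure on paths associated with $m$. Along a path $X$, all functions are evaluated at $(X(t),t)$, and all initial values at $X(0)$. Put
\[
\Lambda=1+\av\Pi+\av{|\nabla v|^2}\in L^1(Q).
\]
The densities need not be bounded in $L^2(Q)$ when $\gamma$ is close to $1$. The next lemma supplies a substitute.

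\begin{lem}\label{lemmom}
Almost everywhere in $Q$, for all $k\in\mathbb N$,
\begin{equation}\label{moment}
\av{T_k(\vr)^2}\le C\Lambda\big(1+\av{T_k(\vr)}\big).
\end{equation}
Along $\eta$-a.e.\ path, $\bar\vr$ and $\bar b$ agree a.e.\ with the absolutely continuous solutions of
\begin{equation}\label{ode}
\bar\vr'=-\bar\vr\bar d,\qquad\bar b'=-\bar b\bar d,\qquad(\bar\vr,\bar b)(0)=(\vr_0,b_0).
\end{equation}
Moreover, for $G=G_L$ and $g=g_L$ with $L\in\mathbb N$, and for a.e.\ $\tau$,
\begin{equation}\label{odeG}
\av{G(\vr)+G(b)}(\tau)\le G(\vr_0)+G(b_0)-\int_0^\tau\Big(\av{(g(\vr)+g(b))d}+\av{G(\vr)+G(b)}\bar d\Big)dt.
\end{equation}
\end{lem}

\begin{proof}
Write $T_k=T_k(\vr)$. By \eqref{flux},
\[
\av{T_k\Pi}=\av{T_k}\av{\Pi-\lambda d}+\lambda\av{T_kd}.
\]
We have $T_k\Pi\ge cT_k^{\gamma+1}\ge2T_k^2-C$ and $\lambda T_k|d|\le T_k^2+Cd^2$. This gives \eqref{moment}.

Apply Lemma \ref{lempath} to \eqref{avrho} with $\varphi=T_k$. By \eqref{moment}, along a.e.\ path,
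\[
\av{T_k}(\tau)\le\vr_0+C\int_0^\tau\Lambda(1+\av{T_k})\,dt,\qquad\Lambda\in L^1(0,T).
\]
Gronwall's inequality bounds $\av{T_k}$ independently of $k$. Letting $k\to\infty$ in \eqref{moment}, we see that $\av{\vr^2}\in L^1(0,T)$ along the path.

Next apply Lemma \ref{lempath} to \eqref{avrho} with $\varphi=T_k$ and with $\varphi=G_L\circ T_k$. The integrands are dominated by $C\av{(1+\vr)(|d|+|\bar d|)}\in L^1(0,T)$, so we may let $k\to\infty$. This gives the parts of \eqref{ode} and \eqref{odeG} that concern $\vr$. The parts that concern $b$ follow by applying Lemma \ref{lempath} directly to \eqref{lim} and \eqref{avb}.
\end{proof}

We come to the central step.

\begin{lem}\label{lemb}
The sequence $b_n$ converges to $\bar b$ in measure on $Q$.
\end{lem}

\begin{proof}
Fix a path along which Lemma \ref{lemmom} applies, $\Lambda$ is integrable, and both \eqref{flux} and $\av{|b|}=|\bar b|$ hold for a.e.\ $t$. Almost every path has these properties. In this proof, constants may depend on the path.

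By \eqref{ode}, we can choose $L\in\mathbb N$ such that $\bar\vr,|\bar b|\le L/2$ along the path. With $G=G_L$ and $g=g_L$, define
\begin{align*}
\mathcal E&=G(\vr)-G(\bar\vr)-G'(\bar\vr)(\vr-\bar\vr)+G(b)-G(\bar b)-G'(\bar b)(b-\bar b),\\
\Gamma&=g(\vr)+g(b)-g(\bar\vr)-g(\bar b).
\end{align*}
Put $D=\av{\mathcal E}$ and $\Pi_0=\Pi(\bar\vr,\bar b)$. Both are non-negative and bounded along the path. Since $G(\bar\vr)'=-(g(\bar\vr)+G(\bar\vr))\bar d$, and likewise for $\bar b$, inequality \eqref{odeG} gives
\begin{equation}\label{D}
D(\tau)\le-\int_0^\tau\big(\av{\Gamma d}+D\bar d\big)dt.
\end{equation}
The function $\Gamma$ is the sum of a bounded function of $\vr$ and a bounded function of $b$. So \eqref{flux} yields
\begin{equation}\label{Gd}
\lambda\av{\Gamma d}=\av{\Gamma(\Pi-\Pi_0)}-\av\Gamma\big(\av\Pi-\Pi_0-\lambda\bar d\big).
\end{equation}
A computation gives $g''=\big(1-3s^2/(L^2+s^2)\big)G''$. Hence $2G\pm g$ are convex, and Jensen's inequality implies
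\begin{equation}\label{Gav}
|\av\Gamma|\le2D.
\end{equation}

We claim that, for all $\vr\ge0$ and $b\in\R$,
\begin{equation}\label{sign}
\Gamma\,(\Pi-\Pi_0)\ge-C\mathcal E.
\end{equation}
The function $g(s)$ increases with $|s|$. If $\max\{\vr,|b|\}\ge2L$, then
\[
\Gamma\ge g(2L)+g(0)-2g(L/2)=\Big(\frac3{\sqrt5}-1\Big)L>0.
\]
Choose $L_1\ge2L$, independent of $t$, such that $\Pi\ge\Pi_0$ whenever $\max\{\vr,|b|\}\ge L_1$. In that region the left side of \eqref{sign} is non-negative. In the remaining bounded region, $\Gamma$ and $\Pi$ are Lipschitz and $G$ is uniformly convex. There
\[
|\Gamma(\Pi-\Pi_0)|\le C\big(|\vr-\bar\vr|^2+|b-\bar b|^2\big)\le C\mathcal E.
\]
This proves \eqref{sign}.

From \eqref{D}--\eqref{sign} we get $D(\tau)\le C\int_0^\tau\Lambda D\,dt$, and so $D=0$. Since $G$ is strictly convex, the law of $b$ is a Dirac mass at $(X(t),t)$ for a.e.\ $t$. This holds for $\eta$-a.e.\ path, and hence a.e.\ on $\{m>0\}$. On $\{m=0\}$ we have $\av{|b|}=0$ by Lemma \ref{lemsign}.
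\end{proof}

The density still has to be treated where there is no field. The magnetic pressure now drops out of \eqref{flux}, so Feireisl's argument \cite{Fe} applies. We include it in the present notation.

\begin{lem}\label{lemrho}
The pair $(\bar\vr,\bar v)$ satisfies \eqref{ren}, and $\vr_n\to\bar\vr$ in measure on $Q$.
\end{lem}

\begin{proof}
By \eqref{flux} and Lemma \ref{lemb}, $\lambda\Cov(\varphi(\vr),d)=\Cov(\varphi(\vr),P)$. Put $U=T_k(\vr)-T_k(\bar\vr)$. As $T_k$ is concave and $P$ is convex,
\[
c\av{|U|^{\gamma+1}}\le\av{U\,(P-P|_{\vr=\bar\vr})}\le\Cov(U,P)\le\lambda\av{U^2}^{1/2}\av{d^2}^{1/2}.
\]
Thus $\av{U^2}\le C\Lambda$, and Fatou's lemma gives
\begin{equation}\label{var}
\av{|\vr-\bar\vr|^2}\le C\Lambda.
\end{equation}

The bounded function $y_k=\av{T_k(\vr)}$ satisfies \eqref{avrho} with source $h_k=\av{(T_k-\vr T_k')d}$. For $\varphi$ as in \eqref{ren}, renormalization gives
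\[
\varphi(y_k)_t+\dv(\varphi(y_k)\bar v)=\big(\varphi(y_k)-y_k\varphi'(y_k)\big)\bar d+\varphi'(y_k)h_k.
\]
By \eqref{moment}, $|\varphi'(y_k)h_k|\le C(\varphi)\Lambda$. Also $h_k\to0$ a.e., because $\av{\vr^2}<\infty$ a.e. Letting $k\to\infty$, we obtain \eqref{ren} for $(\bar\vr,\bar v)$.

Now put $\theta_k=(T_k-1/k)_+$ and $\varphi_k(s)=s\int_0^s\theta_k(r)r^{-2}dr$. Then $\varphi_k$ is convex, $s\varphi_k'-\varphi_k=\theta_k$, and $\varphi_k''=1/s$ on $(1/k,k)$. After subtraction of a linear function, $\varphi_k$ is admissible in \eqref{ren}. Since $\theta_k$ and $P$ are both non-decreasing, $\Cov(\theta_k(\vr),d)\ge0$. Comparing \eqref{avrho} with \eqref{ren} for the limit, we find
\[
\int_\Omega\big(\av{\varphi_k(\vr)}-\varphi_k(\bar\vr)\big)(\tau)\,dx\le\int_0^\tau\!\!\int_\Omega\big(\theta_k(\bar\vr)-\av{\theta_k(\vr)}\big)\bar d\,dxdt.
\]
The last integrand tends to zero a.e., and by \eqref{var} it is bounded by $C\Lambda$ in absolute value. Fatou's lemma now gives $\av{\vr\log\vr}=\bar\vr\log\bar\vr$. So the law of $\vr$ is a Dirac mass a.e.
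\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) The first bound in \eqref{unif} is Lemma \ref{lemint}. For the second, fix $r>p'$ and $\psi_0\in C_c^\infty(\Omega)$ with $\int\psi_0=1$. Let $\psi\in C_c^\infty(\Omega)$ vanish on $\Omega_\delta$, with $0\le\psi\le1$. Bogovskii's operator \cite[Section III.3]{Ga} provides $\phi\in C_c^\infty(\Omega;\R^2)$ such that
\[
\dv\phi=\psi-\psi_0\int_\Omega\psi,\qquad\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^r}\le C\delta^{1/r}.
\]
Testing \eqref{mom} with $\phi$ and using \eqref{en} and \eqref{basic}, we get $\iint w\Pi\psi\le C\delta^{1/r}$. We conclude by taking the supremum over $\psi$ and decreasing $\alpha$ if necessary.

(ii) By (i), $\rho_n^\gamma$ and $b_n^2$ are equi-integrable on $Q$. Lemmas \ref{lemb} and \ref{lemrho} and Vitali's theorem give $\rho_n\to\bar\vr/w$ in $L^\gamma(Q)$ and $b_n\to\bar b$ in $L^2(Q)$. All other nonlinear terms in \eqref{tr} were treated in Section 2. Hence $(\bar\vr/w,\bar u,\bar b)$ satisfies (a) and (b) of Definition \ref{def} with $\nu=0$.

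The functions $W_n(\tau)$ are uniformly bounded and converge to
\[
\Big[\int_\Omega w\bar bb_*\,dx\Big]_0^\tau-\int_0^\tau\!\!\int_\Omega\bar b\,(\partial_t+\bar v\cdot\nabla)(wb_*)\,dxdt.
\]
This is zero, because $\bar b$ solves the continuity equation in all of $\R^2$. Integrating \eqref{ei} against a non-negative function of $\tau$ and using lower semicontinuity, we obtain the energy inequality with $W=0$. Conservation of $\int\bar b_\pm$ was shown in the proof of Lemma \ref{lemsign}.

Finally, take $\varphi=G_1$ in \eqref{renb} and let $n\to\infty$. Since $b_n$ converges strongly and $\bar b$ is a renormalized solution,
\[
\nu_n(1+b_n^2)^{-3/2}|\nabla b_n|^2\to-G_1(\bar b)_t-\dv(G_1(\bar b)\bar v)-g_1(\bar b)\bar d=0\quad\text{in }\mathcal D'(Q).
\]
Thus $\sqrt{\nu_n}\nabla b_n\to0$ in measure. By \eqref{en}, the convergence holds in $L^r(Q)$ for $r<2$.
\end{proof}

\section{The vanishing resistivity limit for in-plane fields}

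We now consider \eqref{pl} under the assumptions of Theorem \ref{thm2}. Thus $\vr=\rho$ and $\av{P^2}\in L^1(Q)$. By Lemma \ref{lemint}, the stress $\sigma_n=P_nI+\Phi_n$ is bounded in $L^{1+\alpha}$, locally in space. We do not know that it is bounded in $L^2$, but its Young measure has finite second moments.

For $K\in\mathbb N$ put
\[
H_K(B)=K\sqrt{K^2+|B|^2}-K^2.
\]
This function is convex, with bounded first and second derivatives. It satisfies $|B||H_K'|\le2H_K$ and $H_K\uparrow|B|^2/2\le|\Phi|$.

\begin{lem}\label{lemB4}
There is $\Lambda\in L^1L^1_{\rm loc}$, with $\Lambda\ge1+\av{P^2}+\av{|\nabla v|^2}$, such that a.e.\ in $Q$
\begin{equation}\label{B4}
\av{H_K^2}\le\Lambda(1+\av{H_K})\qquad\text{for all }K.
\end{equation}
In particular, $\av{|\sigma|^2}<\infty$ a.e.
\end{lem}

\begin{proof}
Let $\chi=1$ on $\Omega'\Subset\Omega$. Pass to a subsequence so that the Young measure also describes the sequence $Y_n$ from \eqref{R2}. This does not change the law of $(\rho,B,\nabla v)$, and $\av{|Y|^2}$ is integrable. As in \eqref{flux}, Lemma \ref{lemflux} shows that, at a.e.\ point of $\Omega'\times(0,T)$,
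\[
\Cov(\varphi(B),\Phi-Y)=0
\]
for all bounded continuous matrix-valued $\varphi$. Take $\varphi=\min\{H_K,j\}\,\Phi/|\Phi|$. Then
\[
\av{|\varphi|^2}\le\av{\varphi:\Phi}=\av\varphi:\av\Phi+\Cov(\varphi,Y)\le\av{H_K}\av{|\Phi|}+\tfrac12\av{|\varphi|^2}+\tfrac12\av{|Y|^2}.
\]
Letting $j\to\infty$ gives $\av{H_K^2}\le2\av{H_K}\av{|\Phi|}+\av{|Y|^2}$. An exhaustion of $\Omega$ yields \eqref{B4}. Letting $K\to\infty$ then shows that $\av{|B|^4}<\infty$ a.e.
\end{proof}

The next lemma says that fluctuations of the velocity cannot feed the internal and magnetic energy.

\begin{lem}\label{lempos}
We have $\Cov(\sigma,\nabla v)\ge0$ a.e.\ in $Q$.
\end{lem}

\begin{proof}
Multiplying $P$ and $\Phi$ by cut-off functions, choose $\sigma^j=P^j(\rho)I+\Phi^j(B)$ such that $P^j$ and $\Phi^j$ are smooth with compact support, $|\sigma^j|\le|\sigma|$, and $\sigma^j\to\sigma$ pointwise. Fix $j$ and put
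\[
A_n=\sigma_n^j-\av{\sigma^j},\qquad R_n=\sigma_n-\sigma_n^j.
\]
Let $\chi=1$ on $\Omega'\Subset\Omega$, and let $\psi\in C_c^\infty(\Omega'\times(0,T))$.

The sequence $A_n$ is bounded and tends to zero weakly. By \eqref{ren}, \eqref{renb} and the Aubin--Lions lemma, $\chi A_n\to0$ in $L^2H^{-1}$. The commutator $[\RR_3,\psi]$ has order $-1$. By interpolation, for every $r<\infty$,
\begin{equation}\label{loc}
[\RR_3,\psi](\chi A_n)\to0,\qquad[\RR_3,\psi](\psi A_n)\to0\qquad\text{in }L^rL^r.
\end{equation}
Put $Z_n=\RR_3(\chi A_n)$. This sequence is bounded in $L^rL^r$ for every $r<\infty$, and we include it in the Young measure.

Apply Lemma \ref{lemflux} to \eqref{R3}, and write $\sigma_n=A_n+R_n+\av{\sigma^j}$. The last summand does not depend on $n$ and contributes nothing in the limit. Using the symmetry of $\RR_3$, then \eqref{loc}, and then the positivity of $\RR_3$, we obtain
\begin{align*}
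\iint\psi^2\Cov(\sigma^j,\nabla v)&=\lim_n\iint\RR_3(\psi^2A_n):\chi(A_n+R_n)\\
&=\lim_n\iint\RR_3(\psi A_n):\psi(A_n+R_n)\\
&\ge\lim_n\iint\psi^2Z_n:R_n=\iint\psi^2\av{Z:(\sigma-\sigma^j)}.
\end{align*}
In the last step $Z_n:R_n$ is equi-integrable by Lemma \ref{lemint}. By \eqref{loc} again,
\[
\iint\psi^2\av{|Z|^2}=\lim_n\iint|\RR_3(\psi A_n)|^2\le C\iint\psi^2\av{|\sigma^j|^2},
\]
with $C$ independent of $\psi$ and $j$. Since $\psi$ is arbitrary, both inequalities hold pointwise a.e. Therefore
\[
\Cov(\sigma^j,\nabla v)\ge-C\av{|\sigma|^2}^{1/2}\av{|\sigma-\sigma^j|^2}^{1/2}.
\]
By Lemma \ref{lemB4} and dominated convergence, we may let $j\to\infty$ at a.e.\ point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use Lemma \ref{lempath} with $m=\bar\rho\in L^{2\gamma}(Q)$. By Lemma \ref{lemint}, $|B_n||\nabla v_n|$ is equi-integrable, locally in space. So \eqref{avB} holds with $G=H_K$, and its right side is at most $C\av{H_K|\nabla v|}$ in absolute value. By \eqref{B4}, along a.e.\ path,
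\[
\av{H_K}(\tau)\le\tfrac12|B_0|^2+C\int_0^\tau\Lambda(1+\av{H_K})\,dt.
\]
Gronwall's inequality bounds $\av{H_K}$ independently of $K$. Hence $\av{|B|^2}$ is bounded along the path, and $\av{|B|^4}$ is integrable along it by \eqref{B4}. The functions $\av{P^2}$ and $\av{|\nabla v|^2}$ are integrable along it as well.

We can therefore let $K\to\infty$ in the integral inequality given by \eqref{avB}. Likewise, we can let $k\to\infty$ in the identity given by \eqref{avrho} with $\varphi=P\circ T_k$. For $e(\rho,B)=P/(\gamma-1)+|B|^2/2$, the result is
\begin{equation}\label{e1}
\av e(\tau)\le e(\rho_0,B_0)-\int_0^\tau\big(\av{\sigma:\nabla v}+\av e\,\bar d\big)dt.
\end{equation}

On the other hand, \eqref{lim} and Lemma \ref{lempath} give $\bar\rho'=-\bar\rho\bar d$ and $\bar B'=(\bar B\cdot\nabla)\bar v-\bar B\bar d$ along a.e.\ path. By the chain rule,
\begin{equation}\label{e2}
e(\bar\rho,\bar B)(\tau)=e(\rho_0,B_0)-\int_0^\tau\big(\sigma(\bar\rho,\bar B):\nabla\bar v+e(\bar\rho,\bar B)\bar d\big)dt.
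\end{equation}
The defect
\[
D=\av e-e(\bar\rho,\bar B)=\frac{\av P-P(\bar\rho)}{\gamma-1}+\frac12\av{|B-\bar B|^2}
\]
is a sum of two non-negative terms. Since $\Phi$ is quadratic, $|\av\sigma-\sigma(\bar\rho,\bar B)|\le CD$. Subtracting \eqref{e2} from \eqref{e1} and using Lemma \ref{lempos}, we arrive at
\[
D(\tau)\le C\int_0^\tau|\nabla\bar v|\,D\,dt.
\]
Thus $D=0$ along a.e.\ path, and hence a.e.\ on $\{\bar\rho>0\}$.

It follows that $\rho_n$ and $B_n$ converge in measure on $\{\bar\rho>0\}$. On $\{\bar\rho=0\}$ the non-negative functions $\rho_n$ tend to zero in $L^1$. By \eqref{hyp} and Lemma \ref{lemint}, we obtain the stated strong convergence.

If $\bar\rho>0$ a.e., then $\sigma_n\to\sigma(\bar\rho,\bar B)$ in $L^1_{\rm loc}(Q)$. We can then pass to the limit in \eqref{pl} and \eqref{ren}, so the limit is a weak solution with $\nu=0$. Finally, if $\log\rho_n$ is bounded in $L^1(Q)$, Fatou's lemma gives $\log\bar\rho\in L^1(Q)$, and so $\bar\rho>0$ a.e.
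\end{proof}

\end{document}
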